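\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Uad}{\mathcal{U}_{\rm ad}}
\newcommand{\UR}{\mathcal{U}_R}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\ph}{\varphi}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\noindent{\bf #1:}\quad}

\title{A short proof of the optimality conditions\\
for a phase field tumor growth model\\
with chemotaxis and singular potentials}
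\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Colli, Signori and Sprekels derived first-order necessary optimality conditions
for the distributed control of a relaxed Cahn--Hilliard system describing tumor
growth. We give a short, self-contained proof of their result and of all the
theorems leading to it. The key observation is that, along solutions, the
singular term grows at most linearly with the maximum of the other two unknowns.
Existence and strict separation then follow from a single a priori estimate,
with no passage to the limit. Continuous dependence, Fr\'echet differentiability
and the solvability of the adjoint system follow from one elementary lemma on
parabolic systems. The usual splitting of the potential into a convex part and
a smooth perturbation is not needed.
\end{abstract}

\section{Introduction}

Diffuse interface models describe a tumor by an order parameter whose evolution
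is coupled to the diffusion of a nutrient. We consider the relaxed,
velocity-free version of the model of Garcke, Lam, Sitka and Styles \cite{GLSS}
that was studied by Colli, Signori and Sprekels in \cite{CSS1}.
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary $\Gamma$, let
$T>0$, and put $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$, $\Sigma:=\Gamma\times(0,T)$.
The \emph{state system} is
\begin{align}
&\alpha\dt\mu+\dt\ph-\Delta\mu=(P\sigma-A-u)h(\ph) &&\text{in }Q,\label{s1}\\
&\beta\dt\ph-\Delta\ph=\mu+\chi\sigma-F'(\ph) &&\text{in }Q,\label{s2}\\
&\dt\sigma-\Delta\sigma+\chi\Delta\ph=B(\sigma_s-\sigma)-D\sigma h(\ph)+w
 &&\text{in }Q,\label{s3}\\
&\dn\mu=\dn\ph=\dn\sigma=0 &&\text{on }\Sigma,\label{s4}\\
&\mu(0)=\mu_0,\quad\ph(0)=\ph_0,\quad\sigma(0)=\sigma_0 &&\text{in }\Omega.
 \label{s5}
\end{align}
The unknowns are the chemical potential $\mu$, the tumor phase $\ph$ and the
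nutrient concentration $\sigma$. The constants $\alpha,\beta$ are relaxation
parameters, $\chi$ measures chemotaxis, $\sigma_s$ is the nutrient level in the
vasculature, and $P,A,B,D$ are the rates of proliferation, apoptosis, supply
and consumption. The function $h$ localizes the reactions to the tumor. The
controls $u$ and $w$ represent a cytotoxic drug and an external supply. The
standard potentials are $F(r)=\frac14(r^2-1)^2$ on $\R$ and
\[
F(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-kr^2\quad\text{on }(-1,1),\qquad k>1 .
\]
The control problem is the following.

\noindent{\bf (CP)} Minimize
\begin{align*}
\cJ(\ph,\sigma,u,w):={}&\frac{\gamma_1}2\int_\Omega|\ph(T)-\ph_\Omega|^2
+\frac{\gamma_2}2\int_Q|\ph-\ph_Q|^2
+\frac{\gamma_3}2\int_\Omega|\sigma(T)-\sigma_\Omega|^2\\
&+\frac{\gamma_4}2\int_Q|\sigma-\sigma_Q|^2
+\frac{\gamma_5}2\int_Q|u|^2+\frac{\gamma_6}2\int_Q|w|^2
\end{align*}
over the solutions to \eqref{s1}--\eqref{s5} with controls in
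\[
\Uad:=\{(u,w)\in L^\infty(Q)^2:\ u_*\le u\le u^*,\ \ w_*\le w\le w^*
\ \text{ a.e. in }Q\}.
\]

The main theorem of \cite{CSS1} is a necessary optimality condition for
{\bf (CP)} in terms of the adjoint state. Its foundation is the existence of a
strong solution for which $\ph$ stays away from the singularities of $F$. In
\cite{CSS1}, this solution is constructed by a Yosida approximation, seven
successive estimates and a passage to the limit, after which separation is
proved. Thirteen further estimates treat the difference of two states, the
linearized system, the Taylor remainder and the adjoint system.

The closest later work is that of Sprekels and Tr\"oltzsch \cite{ST} on the
same system. For smoother data, they obtain twice continuous differentiability
of the control-to-state operator from the implicit function theorem and one
auxiliary linear problem. They solve the latter by a Faedo--Galerkin scheme and
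take well-posedness and separation from \cite{CSS1}. For other reaction terms,
Yosida approximation and the implicit function theorem are combined in
\cite{CSS2}. Energy estimates are also the basis of the recent paper \cite{CRS}
on a hyperbolic relaxation, which is not covered here.

We prove all the theorems of \cite{CSS1}, using none of the results of these
papers. The argument has two ingredients.

The first is to use the maximum principle \emph{before} any uniform bound is
known. If $|\mu|,|\sigma|\le s$ up to some time, then \eqref{s2} confines $\ph$
to an interval on which $|F'|\le c(1+s)$. Thus, however singular $F$ may be,
the right-hand sides of \eqref{s1}--\eqref{s3} grow only linearly along the
solution. Duhamel's formula and Gronwall's lemma then give boundedness and
separation together, and a truncation at one sufficiently high level is never
active. The higher regularity of $\ph$, on which the proof of separation in
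\cite{CSS1} depends, becomes a consequence that is not used afterwards.

The second is to regard the left-hand sides of \eqref{s1}--\eqref{s3} as one
operator, whose constant diffusion matrix has the positive eigenvalues
$1/\alpha$, $1/\beta$, $1$. An eigenfunction expansion inverts this operator
and its transpose alike, so one lemma replaces the separate Galerkin schemes
and energy estimates.

The tools themselves are classical. The comparison of $\ph$ with constants is
the last step of the existence proof in \cite{CSS1}, and separation by
comparison appears earlier in \cite{MZ,GPS,CM}. Bounding a monotone term by the
forcing is a familiar idea from semilinear elliptic theory \cite{BS}. Our boxes
resemble the invariant regions of \cite{CCS}, although only two of their faces
are barriers. The spectral condition on the diffusion matrix is a case of
Amann's normal ellipticity \cite{Am}, the use of Duhamel's formula follows
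\cite{He}, and the duality argument is the usual one \cite{Tr}. What we
contribute is the way these tools are combined to close the estimate.

Section~\ref{sec:set} contains the assumptions and statements. The state system
is treated in Section~\ref{sec:state} and the control problem in
Section~\ref{sec:control}.

\section{Mathematical setting and main results}\label{sec:set}

We put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$,
$W:=\{v\in H^2(\Omega):\dn v=0\text{ on }\Gamma\}$, and
\[
Z_0:=H^1(0,T;V^*)\cap L^2(0,T;V),\qquad Z:=H^1(0,T;H)\cap L^2(0,T;W).
\]
Recall the continuous embeddings $Z_0\subset C^0([0,T];H)$ and
$Z\subset C^0([0,T];V)$, and that one may integrate by parts in time in $Z_0$
(see \cite{LM}). The norms of a space and of its powers are denoted alike,
$\norm{\cdot}_\infty$ is the norm of $L^\infty(\Omega)$, and
$\langle\cdot,\cdot\rangle$ is the pairing between $V^*$ and $V$.
Throughout, we assume:
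\begin{itemize}
\item[\bf(F)] $F\in C^3(r_-,r_+)$, where $-\infty\le r_-<r_+\le+\infty$, and
 $\lim_{r\to r_\pm}F'(r)=\pm\infty$.
\item[\bf(A1)] $\mu_0,\sigma_0\in V\cap L^\infty(\Omega)$, $\ph_0\in W$, and
 $r_-<\min\ph_0\le\max\ph_0<r_+$.
\item[\bf(A2)] $h\in C^2(\R)$ is bounded, $\alpha,\beta,\chi>0$, and
 $P,A,B,D,\sigma_s\ge0$.
\item[\bf(A3)] $\gamma_1,\dots,\gamma_6\ge0$, $\ph_Q,\sigma_Q\in L^2(Q)$, and
 $\ph_\Omega,\sigma_\Omega\in H$.
\item[\bf(A4)] $u_*,u^*,w_*,w^*\in L^\infty(Q)$, with $u_*\le u^*$ and
 $w_*\le w^*$ a.e. in $Q$.
\end{itemize}
All of these are among the hypotheses of \cite{CSS1}. We write $\bu=(u,w)$ and
fix an open ball $\UR\supset\Uad$ in $L^\infty(Q)^2$ with center $0$ and radius
$R$. By \emph{the data} we mean $\Omega$, $T$, $R$ and the objects in {\bf(F)},
{\bf(A1)}, {\bf(A2)}. A \emph{solution} to the state system is a triple in
$(Z\cap L^\infty(Q))^3$ that satisfies $r_-<\ph<r_+$ and
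\eqref{s1}--\eqref{s5} almost everywhere.

\begin{theorem}\label{T1}
For every $\bu\in\UR$, the state system has exactly one solution
$\cS(\bu):=(\mu,\ph,\sigma)$. There are constants $K_1,K_2,r_*,r^*$, depending
only on the data, such that
\begin{gather}
\norm{(\mu,\ph,\sigma)}_{Z\cap L^\infty(Q)}
+\norm{\ph}_{W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W)}\le K_1,
\label{bound}\\
r_-<r_*\le\ph\le r^*<r_+\ \text{ a.e. in }Q,\qquad
\max_{i=1,2,3}\norm{F^{(i)}(\ph)}_{L^\infty(Q)}\le K_2.\label{sep}
\end{gather}
\end{theorem}

\begin{theorem}\label{T2}
There is a constant $K_3$, depending only on the data, such that
\[
\norm{\cS(\bu_1)-\cS(\bu_2)}_Z\le K_3\norm{\bu_1-\bu_2}_{L^2(Q)}
\quad\text{for all }\bu_1,\bu_2\in\UR .
\]
\end{theorem}

\begin{theorem}\label{T3}
Problem {\bf (CP)} has a solution.
\end{theorem}

Given $\ov\bu=(\ov u,\ov w)\in\UR$ with state
$(\ov\mu,\ov\ph,\ov\sigma)$ and an increment $\bk=(k,l)$, the
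\emph{linearized system} is
\begin{equation}\label{lin}
\begin{aligned}
&\alpha\dt\eta+\dt\xi-\Delta\eta
 =(P\zeta-k)h(\ov\ph)+(P\ov\sigma-A-\ov u)h'(\ov\ph)\xi,\\
&\beta\dt\xi-\Delta\xi=\eta+\chi\zeta-F''(\ov\ph)\xi,\\
&\dt\zeta-\Delta\zeta+\chi\Delta\xi
 =-(B+Dh(\ov\ph))\zeta-D\ov\sigma h'(\ov\ph)\xi+l,
\end{aligned}
\end{equation}
with homogeneous Neumann conditions and zero initial values.

\begin{theorem}\label{T4}
Let $\ov\bu\in\UR$. For every $\bk\in L^2(Q)^2$, the system \eqref{lin} has a
unique solution $(\eta,\xi,\zeta)\in Z^3$. The operator
$\cS:\UR\subset L^\infty(Q)^2\to Z^3$ is Fr\'echet differentiable at $\ov\bu$,
and $D\cS(\ov\bu)\bk=(\eta,\xi,\zeta)$.
\end{theorem}

The \emph{adjoint system} is
\begin{equation}\label{adj}
\begin{aligned}
&-\alpha\dt q-\Delta q=p,\\
&-\dt q-\beta\dt p-\Delta p+\chi\Delta r
 =(P\ov\sigma-A-\ov u)h'(\ov\ph)q-F''(\ov\ph)p\\
&\hspace{6cm}-D\ov\sigma h'(\ov\ph)r+\gamma_2(\ov\ph-\ph_Q),\\
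&-\dt r-\Delta r=Ph(\ov\ph)q+\chi p-(B+Dh(\ov\ph))r
 +\gamma_4(\ov\sigma-\sigma_Q),\\
&q(T)=0,\quad\beta p(T)=\gamma_1(\ov\ph(T)-\ph_\Omega),\quad
 r(T)=\gamma_3(\ov\sigma(T)-\sigma_\Omega),
\end{aligned}
\end{equation}
with homogeneous Neumann conditions. It is understood in the weak sense, with
test functions in $V$. We can now state the main theorem.

\begin{theorem}\label{T5}
Let $(\ov u,\ov w)$ be an optimal control with state
$(\ov\mu,\ov\ph,\ov\sigma)$. Then \eqref{adj} has a unique solution
$(q,p,r)\in Z\times Z_0\times Z_0$, and every $(u,w)\in\Uad$ satisfies
\begin{equation}\label{vi}
\int_Q(\gamma_5\ov u-h(\ov\ph)q)(u-\ov u)
+\int_Q(\gamma_6\ov w+r)(w-\ov w)\ge0 .
\end{equation}
If $\gamma_5>0$, respectively $\gamma_6>0$, then $\ov u$, respectively $\ov w$,
is the $L^2(Q)$-orthogonal projection of $\gamma_5^{-1}h(\ov\ph)q$,
respectively $-\gamma_6^{-1}r$, onto its constraint set. That is, a.e. in $Q$,
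\[
\ov u=\max\{u_*,\min\{u^*,\gamma_5^{-1}h(\ov\ph)q\}\},\qquad
\ov w=\max\{w_*,\min\{w^*,-\gamma_6^{-1}r\}\}.
\]
\end{theorem}

These statements, together with the intermediate inequality \eqref{vi0} below,
contain Theorems~2.2--2.9 of \cite{CSS1} and their corollary. Note that $Z^3$
embeds continuously in the space used there for differentiability.

Besides the Sobolev and Rellich embeddings, we use two standard facts. The
first is Agmon's inequality (see \cite[Ch.~5]{AF}),
\begin{equation}\label{agmon}
\norm v_\infty\le c\,\norm v_H^{1/4}\norm v_{H^2(\Omega)}^{3/4}
\quad\text{for all }v\in H^2(\Omega).
\end{equation}
The second is that $H$ has an orthonormal basis of functions $e_j\in W$ with
$-\Delta e_j=\lambda_je_j$ and $\lambda_j\ge0$. Setting
$\kappa_j:=1+\lambda_j$ and $\hat v_j:=\langle v,e_j\rangle$, the expressions
\begin{equation}\label{scale}
\Big(\sum\nolimits_j\kappa_j^{\,i}\,|\hat v_j|^2\Big)^{1/2},\qquad i=-1,0,1,2,
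\end{equation}
characterize $V^*,H,V,W$, in this order, and are equivalent norms on them.
The letter $c$ denotes varying constants that depend only on the data.

\section{The state system}\label{sec:state}

Let $y=(\mu,\ph,\sigma)$ and $y_0=(\mu_0,\ph_0,\sigma_0)$, regarded as columns,
and set
\[
\EE:=\begin{pmatrix}\alpha&1&0\\0&\beta&0\\0&0&1\end{pmatrix},\quad
\KK:=\begin{pmatrix}1&0&0\\0&1&0\\0&-\chi&1\end{pmatrix},\quad
f(y,\bu):=\begin{pmatrix}(P\sigma-A-u)h(\ph)\\ \mu+\chi\sigma-F'(\ph)\\
B(\sigma_s-\sigma)-D\sigma h(\ph)+w\end{pmatrix}.
\]
From now on, homogeneous Neumann conditions are always understood. The state
system becomes
\begin{equation}\label{vec}
\cL y:=\EE\,\dt y-\KK\Delta y=f(y,\bu),\qquad y(0)=y_0 .
\end{equation}
Since $\det(\KK-\lambda\EE)=(1-\alpha\lambda)(1-\beta\lambda)(1-\lambda)$, the
eigenvalues of $\EE^{-1}\KK$ are positive.

\subsection{Auxiliary results}

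The first lemma is stated for general matrices, since we also apply it to the
transposed pair and to scalar equations.

\begin{lemma}\label{L1}
Let $\EE,\KK$ be real $N\times N$ matrices such that $\EE$ is invertible and
all eigenvalues of $\MM:=\EE^{-1}\KK$ are positive. Let
$G:Q\times\R^N\to\R^N$ be measurable in $(x,t)$ and $L$-Lipschitz in its last
argument, with $G(\cdot,0)\in L^2(Q)^N$. Then, for every $y_0\in H^N$, the
problem
\[
\EE\,\dt y-\KK\Delta y=G(\cdot,y),\qquad y(0)=y_0,
\]
has a unique weak solution $y\in Z_0^N$. It lies in $Z^N$ if $y_0\in V^N$, and,
respectively,
\[
\norm y_{Z_0}\le C\big(\norm{y_0}_H+\norm{G(\cdot,0)}_{L^2(Q)}\big),\qquad
\norm y_{Z}\le C\big(\norm{y_0}_V+\norm{G(\cdot,0)}_{L^2(Q)}\big),
\]
where $C$ depends only on $\EE,\KK,L,\Omega,T$.
\end{lemma}

\begin{proof}
By the Jordan normal form, there is $\delta>0$ with
$|e^{-\tau\MM}|\le Ce^{-\delta\tau}$ for $\tau\ge0$. Hence
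\begin{equation}\label{decay}
|e^{-t\lambda_j\MM}|\le Ce^{-\delta\kappa_jt}
\quad\text{for all $j$ and }0\le t\le T,
\end{equation}
and the operators $e^{t\MM\Delta}v:=\sum_j(e^{-t\lambda_j\MM}\hat v_j)\,e_j$ are
uniformly bounded and strongly continuous on $H^N$.

Suppose first that $G=g\in L^2(Q)^N$ does not depend on $y$. A function
$y\in Z_0^N$ with $y(0)=y_0$ is a weak solution if and only if
$\hat y_j'+\lambda_j\MM\hat y_j=\EE^{-1}\hat g_j$ for all $j$, that is,
\begin{equation}\label{duh}
y(t)=e^{t\MM\Delta}y_0+\int_0^te^{(t-\tau)\MM\Delta}\,\EE^{-1}g(\tau)\,d\tau .
\end{equation}
The coefficients of the function defined by \eqref{duh} satisfy
\[
\kappa_j^2\norm{\hat y_j}^2_{L^2(0,T)}+\norm{\hat y_j'}^2_{L^2(0,T)}
\le C\big(\kappa_j|\hat y_j(0)|^2+\norm{\hat g_j}^2_{L^2(0,T)}\big).
\]
Here the first term is bounded by \eqref{decay} and Young's convolution
inequality, and then the second by the differential equation. In view of
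\eqref{scale}, summing over $j$ gives the assertion in $Z$, and summing after
division by $\kappa_j$ gives the one in $Z_0$.

In general, let $\Psi(y)$ be the right-hand side of \eqref{duh} with
$g=G(\cdot,y)$. This defines a map of $C^0([0,T];H^N)$ into itself, and, for
some $C_0$,
\[
\norm{\Psi(y)(t)-\Psi(\tilde y)(t)}_H
\le C_0\int_0^t\norm{y(\tau)-\tilde y(\tau)}_H\,d\tau .
\]
So $\Psi$ has Lipschitz constant $1/2$ in the norm
$\sup_te^{-2C_0t}\norm{y(t)}_H$. It has a unique fixed point $y$, whose norm is
at most twice that of $\Psi(0)$. Therefore
$\norm{G(\cdot,y)}_{L^2(Q)}\le C(\norm{y_0}_H+\norm{G(\cdot,0)}_{L^2(Q)})$, and
the first case applies.
\end{proof}

Next comes the weak maximum principle.

\begin{lemma}\label{L2}
Let $v\in Z$, $\nu>0$, $L\ge0$, $b\in\R$, $t\in(0,T]$. If $v(0)\le b$ and
$\nu\dt v-\Delta v\le L(v-b)$ a.e. in $Q_t\cap\{v>b\}$, then $v(t)\le b$ a.e.
in $\Omega$.
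\end{lemma}

\begin{proof}
Testing with $(v-b)^+$ gives
$\frac\nu2\frac d{d\tau}\norm{(v-b)^+}_H^2\le L\norm{(v-b)^+}_H^2$ a.e. in
$(0,t)$. Now apply Gronwall's lemma.
\end{proof}

We return to the matrices and the initial datum in \eqref{vec}.

\begin{lemma}\label{L3}
If $y\in Z^3$ satisfies $\cL y=g\in L^\infty(Q)^3$ and $y(0)=y_0$, then
\[
\norm{y(t)}_\infty^5\le c+c\int_0^t\norm{g(\tau)}_H^5\,d\tau
\quad\text{for every }t\in[0,T].
\]
\end{lemma}

\begin{proof}
We use \eqref{duh} and split $y_0=(\mu_0,0,\sigma_0)+(0,\ph_0,0)$. The free
evolution of the first summand is $(v_1,0,v_3)$, where $\alpha\dt v_1=\Delta v_1$
and $\dt v_3=\Delta v_3$. It is bounded by Lemma~\ref{L2}, applied to
$\pm v_1$ and $\pm v_3$. The free evolution of the second summand is bounded in
$W^3\subset L^\infty(\Omega)^3$ by \eqref{decay} and \eqref{scale}.
These two formulas also give
$\norm{e^{t\MM\Delta}v}_W\le c\,t^{-1}\norm v_H$, so that
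$\norm{e^{t\MM\Delta}v}_\infty\le c\,t^{-3/4}\norm v_H$ by \eqref{agmon}. Thus
\[
\norm{y(t)}_\infty\le c+c\int_0^t(t-\tau)^{-3/4}\norm{g(\tau)}_H\,d\tau .
\]
H\"older's inequality finishes the proof, because $\frac34\cdot\frac54<1$.
\end{proof}

\subsection{Well-posedness of the state system}

\begin{proof}[Proof of Theorem~\ref{T1}]
We begin by constructing boxes on which $f$ grows linearly.

\step{A family of boxes}
By {\bf(F)} and {\bf(A1)}, there is $m>0$ such that
\[
F'>-m\ \text{ on }[\min\ph_0,r_+),\qquad F'<m\ \text{ on }(r_-,\max\ph_0].
\]
For $s\ge0$, put $m_s:=m+(1+\chi)s$ and define points of $(r_-,r_+)$ by
\[
a_s:=\max\{r\le\min\ph_0:F'(r)=-m_s\},\qquad
b_s:=\min\{r\ge\max\ph_0:F'(r)=m_s\}.
\]
By {\bf(F)} and the intermediate value theorem, these points exist, the
intervals $[a_s,b_s]$ increase with $s$, and $|F'|\le m_s$ on $[a_s,b_s]$.
Moreover, $a_s\to r_-$ and $b_s\to r_+$ as $s\to\infty$, since $F'$ is locally
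bounded. Set
\[
\cB_s:=[-s,s]\times[a_s,b_s]\times[-s,s].
\]
As $h$ is bounded, we have, with $c$ independent of $s$,
\begin{equation}\label{growth}
|f|\le c\,(1+s)\quad\text{on }\cB_s\times[-R,R]^2 .
\end{equation}

\step{Truncation}
Let $n>0$, and let $\Pi_n$ be the componentwise projection of $\R^3$ onto
$\cB_n$. The function $v\mapsto f(\Pi_nv,\bu(x,t))$ is bounded and Lipschitz
continuous, uniformly in $(x,t)$. By Lemma~\ref{L1}, the problem
\begin{equation}\label{trunc}
\cL y=f(\Pi_ny,\bu),\qquad y(0)=y_0,
\end{equation}
has a unique solution $y=(\mu,\ph,\sigma)\in Z^3$. By Lemma~\ref{L3}, the
nondecreasing function
\[
\rho(t):=\sup_{0\le\tau\le t}\norm{y(\tau)}_\infty
\]
is finite on $[0,T]$.

\step{The a priori estimate}
Fix $t\in(0,T]$, put $s:=\min\{\rho(t),n\}$, and write
$\Pi_ny=(\tilde\mu,\tilde\ph,\tilde\sigma)$. In $Q_t$ we have
$|\tilde\mu|,|\tilde\sigma|\le s$, and hence
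$F'(a_s)\le\tilde\mu+\chi\tilde\sigma\le F'(b_s)$. Let $L_n$ be a Lipschitz
constant of $F'$ on $[a_n,b_n]$. This interval contains $a_s$ and $b_s$, so the
second equation in \eqref{trunc} gives, a.e. in $Q_t$,
\[
-L_n|\ph-a_s|\le F'(a_s)-F'(\tilde\ph)\le\beta\dt\ph-\Delta\ph
\le F'(b_s)-F'(\tilde\ph)\le L_n|\ph-b_s| .
\]
Since $a_s\le\ph_0\le b_s$, Lemma~\ref{L2} for $\ph$ and $-\ph$ yields
\begin{equation}\label{barrier}
a_s\le\ph(t)\le b_s\quad\text{a.e. in }\Omega .
\end{equation}
Note that $L_n$ does not appear in this conclusion. Thus $\Pi_ny(t)$ takes its
values in $\cB_s$, and \eqref{growth} shows that
$\norm{f(\Pi_ny(t),\bu(t))}_H\le c\,(1+\rho(t))$ for a.e. $t$. By
Lemma~\ref{L3},
\[
\rho(t)^5\le c+c\int_0^t\rho(\tau)^5\,d\tau\quad\text{for all }t\in[0,T].
\]
Gronwall's lemma gives $\rho(T)\le K_0$, where $K_0>0$ depends only on the
data. In particular, it depends neither on $n$ nor on $\bu\in\UR$.

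\step{Existence and separation}
Choose $n:=K_0$. By $\rho(T)\le n$ and \eqref{barrier}, the function $y$ takes
its values in $\cB:=\cB_{K_0}$. Hence $\Pi_ny=y$, and $y$ solves the state
system. We obtain \eqref{sep} with $r_*:=a_{K_0}$ and $r^*:=b_{K_0}$.
Moreover, $|\cL y|\le c$ by \eqref{growth}, so Lemma~\ref{L1} gives
$\norm y_Z\le c$.

\step{Uniqueness}
Let $(\mu,\ph,\sigma)$ be any solution, and put
$M:=\norm{\mu+\chi\sigma}_{L^\infty(Q)}$. For large $n$ we have $F'\ge M$ on
$[b_n,r_+)$ and $F'\le-M$ on $(r_-,a_n]$. Then \eqref{s2} and Lemma~\ref{L2}
with $L=0$ show that $a_n\le\ph\le b_n$. Consequently, any two solutions solve
\eqref{trunc} for a common large $n$, and they coincide.

\step{Regularity of $\ph$}
By the above bounds and the chain rule, $g:=\mu+\chi\sigma-F'(\ph)$ satisfies
$\norm g_{H^1(0,T;H)}\le c$. Lemma~\ref{L1} with $N=1$ provides a solution to
\[
\beta\dt v-\Delta v=\dt g,\qquad\beta v(0)=\Delta\ph_0+g(0)\in H,
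\]
with $\norm v_{Z_0}\le c$. Differentiating
$\beta\hat\ph_j'+\lambda_j\hat\ph_j=\hat g_j$ and using $\ph_0\in W$, we see
that $\hat\ph_j'$ and $\hat v_j$ solve the same initial value problem. Hence
$\dt\ph=v$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Then
$\Delta\ph=\beta v-g$ is bounded in $L^\infty(0,T;H)$, and so is $\ph$ in
$L^\infty(0,T;W)$. This completes the proof of \eqref{bound}.
\end{proof}

\subsection{Continuous dependence}

In the remaining estimates we only use that all pairs $(\cS(\bu),\bu)$ with
$\bu\in\UR$ take their values in the compact convex set $\cB\times[-R,R]^2$,
near which $f$ is of class $C^2$.

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $y_i:=\cS(\bu_i)$. The difference $d:=y_1-y_2$ satisfies $d(0)=0$ and
$\cL d=G(\cdot,d)$, where
\[
G(\cdot,v):=f(\Pi_{K_0}(y_2+v),\bu_1)-f(y_2,\bu_2).
\]
This function is $c$-Lipschitz in $v$, and $|G(\cdot,0)|\le c\,|\bu_1-\bu_2|$.
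Apply Lemma~\ref{L1}.
\end{proof}

\section{The control problem}\label{sec:control}

\subsection{Existence of optimal controls}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the direct method, as in \cite{CSS1}. Let $(\bu_i)\subset\Uad$ be a
minimizing sequence and $y_i:=\cS(\bu_i)$. Along a subsequence,
$\bu_i\to\bu\in\Uad$ weakly in $L^2(Q)^2$ and $y_i\to y$ weakly in $Z^3$.
Since $Z\subset H^1(Q)$, we have $y_i\to y$ strongly in $L^2(Q)^3$, and $y$
takes its values in $\cB$. Now $|f(y_i,\bu_i)-f(y,\bu_i)|\le c\,|y_i-y|$, and
$f$ is affine in the control. Hence $f(y_i,\bu_i)\to f(y,\bu)$ weakly in
$L^2(Q)^3$. Passing to the limit in \eqref{vec}, we find $y=\cS(\bu)$. The
functional $\cJ$ is convex and continuous on $Z^2\times L^2(Q)^2$, hence weakly
lower semicontinuous. So $\bu$ is optimal.
\end{proof}

\subsection{The linearized system and differentiability}

Let $\ov y:=\cS(\ov\bu)$. The Jacobian matrix
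\[
\cA:=D_yf(\ov y,\ov\bu)=\begin{pmatrix}
0&(P\ov\sigma-A-\ov u)h'(\ov\ph)&Ph(\ov\ph)\\
1&-F''(\ov\ph)&\chi\\
0&-D\ov\sigma h'(\ov\ph)&-B-Dh(\ov\ph)\end{pmatrix}
\]
satisfies $|\cA|\le c$ a.e. in $Q$. For $\theta=(\eta,\xi,\zeta)$, the system
\eqref{lin} reads
\begin{equation}\label{linvec}
\cL\theta=\cA\theta+g_{\bk},\quad\theta(0)=0,\qquad\text{where }
g_{\bk}:=D_{\bu}f(\ov y,\ov\bu)\bk=(-h(\ov\ph)k,\,0,\,l).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Lemma~\ref{L1}, problem \eqref{linvec} is uniquely solvable, and the linear
map $\bk\mapsto\theta$ is bounded from $L^2(Q)^2$ to $Z^3$. Let
$\ov\bu+\bk\in\UR$ and $d:=\cS(\ov\bu+\bk)-\ov y$. Taylor's formula for $f$
gives
\[
\cL(d-\theta)=\cA(d-\theta)+\omega,\qquad(d-\theta)(0)=0,\qquad
|\omega|\le c\,(|d|^2+|\bk|^2).
\]
Lemma~\ref{L1}, the embedding $Z\subset C^0([0,T];V)\subset L^4(Q)$ and
Theorem~\ref{T2} imply
\[
\norm{d-\theta}_Z\le c\,\big(\norm d_{L^4(Q)}^2+\norm\bk_{L^4(Q)}^2\big)
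\le c\,\norm\bk_{L^\infty(Q)}^2 .\qedhere
\]
\end{proof}

\subsection{First-order necessary optimality conditions}

\begin{proof}[Proof of Theorem~\ref{T5}]
Put $z:=(q,p,r)$ and
\begin{align*}
j_Q&:=\big(0,\ \gamma_2(\ov\ph-\ph_Q),\ \gamma_4(\ov\sigma-\sigma_Q)\big)
 \in L^2(Q)^3,\\
j_\Omega&:=\big(0,\ \gamma_1(\ov\ph(T)-\ph_\Omega),\
 \gamma_3(\ov\sigma(T)-\sigma_\Omega)\big)\in H^3 .
\end{align*}
Since $\EE^\top z=(\alpha q,\,q+\beta p,\,r)$ and
$\KK^\top z=(q,\,p-\chi r,\,r)$, the system \eqref{adj} is exactly
\begin{equation}\label{adjvec}
-\EE^\top\dt z-\KK^\top\Delta z=\cA^\top z+j_Q,\qquad\EE^\top z(T)=j_\Omega .
\end{equation}
The matrix $(\EE^\top)^{-1}\KK^\top$ has the same eigenvalues as $\EE^{-1}\KK$.
After reversing time, Lemma~\ref{L1} yields a unique weak solution
$z\in Z_0^3$. Its scalar case, applied to $-\alpha\dt q-\Delta q=p$ with
$q(T)=0$, shows that $q\in Z$.

Let $\bu\in\Uad$ and $\bk:=\bu-\ov\bu$, and let $\theta$ solve \eqref{linvec}.
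The controls $\ov\bu+\varepsilon\bk$, $0\le\varepsilon\le1$, are admissible, so
their cost has a nonnegative derivative at $\varepsilon=0$. By
Theorem~\ref{T4} and the chain rule, this means that
\begin{equation}\label{vi0}
\int_\Omega j_\Omega\cdot\theta(T)+\int_Qj_Q\cdot\theta
+\int_Q(\gamma_5\ov u\,k+\gamma_6\ov w\,l)\ge0 .
\end{equation}
Now test \eqref{linvec} with $z$ and \eqref{adjvec} with $\theta$, and subtract.
The terms containing $\KK$ cancel, and so do those containing $\cA$. As
$\theta(0)=0$, there remains
\[
\int_Qg_{\bk}\cdot z-\int_Qj_Q\cdot\theta
=\int_Q\dt\theta\cdot\EE^\top z+\int_0^T\langle\EE^\top\dt z,\theta\rangle\,dt
=\int_\Omega j_\Omega\cdot\theta(T).
\]
Since $g_{\bk}\cdot z=-h(\ov\ph)qk+rl$, substituting this in \eqref{vi0} gives
\eqref{vi}.

Finally, let $\gamma_5>0$. Taking $w=\ov w$ in \eqref{vi}, we obtain
\[
\int_Q\big(\ov u-\gamma_5^{-1}h(\ov\ph)q\big)(u-\ov u)\ge0
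\quad\text{whenever }u_*\le u\le u^* .
\]
This characterizes $\ov u$ as the asserted orthogonal projection. The
projection is the truncation between $u_*$ and $u^*$, because that truncation
minimizes the distance at almost every point. The argument for $\ov w$ is the
same.
\end{proof}

\end{document}
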